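\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\fp}{\mathfrak p}
\newcommand{\scrO}{\mathscr O}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Short Proofs for Diagonally Split Maps]{Short Proofs of the Hasse Principle and the Height Bound for Diagonally Split Polynomial Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a polynomial of degree at least 2 over a number field or a function field of characteristic 0, acting on each coordinate of $(\bP^1)^n$. Nguyen deduced from the Medvedev--Scanlon theorem a dynamical Hasse principle for preperiodic curves and hypersurfaces, and a dynamical Bombieri--Masser--Zannier height bound. We prove both using only textbook facts about curves and heights. The Hasse principle follows from an order of vanishing that cannot decrease along an orbit, and needs no classification of subvarieties. For the height bound we give a short direct proof of the required classification.
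\end{abstract}
\maketitle

\section{Introduction}

Fix an integer $n\geq 2$, a number field or function field $K$, and a polynomial $f\in K[X]$ of degree $d\geq 2$. Write $\varphi=(f,\ldots,f)$ for the coordinatewise action of $f$ on $(\bP^1)^n$. The polynomial $f$ is called \emph{special} if it is conjugate over $\bar K$ to $X^d$ or to $\pm C_d$, where $C_d(z+1/z)=z^d+1/z^d$, and \emph{disintegrated} otherwise. In the disintegrated case, Medvedev and Scanlon \cite{MS} determined the $\varphi$-periodic subvarieties, and Nguyen \cite[Theorems 1.1 and 1.2]{Ng} drew two arithmetic consequences from their work. The purpose of this paper is to give simpler proofs of these two theorems.

The first is a dynamical Hasse principle. Hsia and Silverman \cite{HsSi} asked when the failure of an orbit to meet a subvariety can be detected locally. Silverman and Voloch \cite{SV} treated finite subsets of $\bP^1$, and Amerik et al.\ \cite{AKNTVV} treated preperiodic subvarieties for \'etale maps. Nguyen's theorem allows both positive dimension and ramification:

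\begin{theorem}\label{thm:hasse}
Let $V\subset(\bP^1_K)^n$ be an absolutely irreducible $\varphi$-preperiodic curve or hypersurface, and let $P\in(\bP^1)^n(K)$ be a point whose $\varphi$-orbit avoids $V$. Then, for infinitely many primes $\fp$ of $K$, the closure of this orbit in $(\bP^1)^n(K_\fp)$ avoids $V(K_\fp)$.
\end{theorem}

The proof in \cite{Ng} uses the Medvedev--Scanlon theorem, the structure of commuting polynomials \cite{Ritt,ScSt}, the primitive divisor theorem of Ingram and Silverman \cite{IS}, Benedetto's theorem on points of canonical height zero \cite{Ben}, and the \'etale case \cite{AKNTVV}. Special polynomials require a second argument. We use none of these results. Our proof rests on three elementary statements, Lemmas \ref{lem:monic}, \ref{lem:primes} and \ref{lem:unit}, which hold for every $f$.

The second theorem is modeled on the result of Bombieri, Masser and Zannier \cite{BMZ} on the intersection of a curve in a torus with the subgroups of codimension one:

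\begin{theorem}\label{thm:height}
Suppose that $f$ is disintegrated. Let $C\subset(\bP^1_{\bar K})^n$ be an irreducible curve that projects onto every factor and lies in no $\varphi$-periodic hypersurface. Then the Weil height is bounded on the set of points of $C(\bar K)$ that lie on some $\varphi$-periodic hypersurface.
\end{theorem}

Here the height estimate is easy, especially in the form given by Ghioca and Nguyen \cite{GN}. The difficulty is the classification of periodic hypersurfaces. Medvedev and Scanlon obtain it from model theory and a detailed study of Ritt's decomposition theory. Pakovich \cite{Pak} gave a shorter proof for curves, based on his description of polynomials sharing preimages of compact sets, which uses approximation theory and Ritt's second theorem. We obtain the classification from the Riemann--Hurwitz formula and the formal B\"ottcher series. The point is that the ratios of degrees of periodic curves form a group, and that an argument with roots of unity confines this group to rational powers of $d$.

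Section \ref{sec:MS} contains the geometry. Section \ref{sec:hasse} proves Theorem \ref{thm:hasse} and can be read directly after Lemma \ref{lem:monic}. Section \ref{sec:height} proves Theorem \ref{thm:height}. We do not revisit the supplementary results of \cite{Ng}, such as those on subvarieties of intermediate dimension or on average heights.

Our conventions are as follows. A function field is a finitely generated extension of transcendence degree 1 of a field of characteristic 0, and its places are trivial on that field. A prime $\fp$ is a non-archimedean place, and $\scrO_\fp$ is the valuation ring of the completion $K_\fp$. ``Almost all'' allows finitely many exceptions. Exponents on maps denote iteration, and $\varphi$ denotes $(f,\ldots,f)$ on any number of factors. A subvariety $V$ is periodic if $\varphi^N(V)=V$ for some $N\geq1$, and preperiodic if some $\varphi^m(V)$ is periodic. A point is wandering if it is not preperiodic.

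It suffices to prove either theorem over a finite extension of $K$, and we extend $K$ whenever convenient. After an affine conjugation we may therefore assume
\begin{equation}\label{eq:normal}
f(X)=X^d+(\text{terms of degree at most }d-2).
\end{equation}

\section{The Medvedev--Scanlon Theorem for Hypersurfaces}\label{sec:MS}

In this section $k$ is an algebraically closed field of characteristic 0, and $f\in k[X]$ satisfies \eqref{eq:normal}. For an irreducible hypersurface $V\subset\bA^n$, let $F_V$ be an irreducible polynomial defining it.

We recall two simple facts. First, $f$ has infinitely many periodic points. Indeed, for a large prime $\ell$, each fixed point has the same multiplicity as a root of $f^\ell(X)-X$ as of $f(X)-X$, so some point has exact period $\ell$. Second, if an iterate of $\varphi$ maps a possibly reducible curve into itself, then it maps components onto components, so one of them is periodic.

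The following lemma is the only geometric input to Theorem \ref{thm:hasse}.

\begin{lemma}\label{lem:monic}
Let $V\subset\bA^n$ be an irreducible preperiodic hypersurface whose equation involves $x_1$. Then the equation of every $\varphi^m(V)$ involves $x_1$. Its leading coefficient in $x_1$ is a constant if $f\neq X^d$, and a constant times a monomial if $f=X^d$.
\end{lemma}

\begin{proof}
If $\varphi^m(V)=\bA^1\times Z$, then $V$ is a component of $\bA^1\times(\varphi^m)^{-1}(Z)$, contrary to the hypothesis. This proves the first assertion.

Put $y=(x_2,\ldots,x_n)$. Let $F(x_1,y)$ be the product of the equations of the finitely many distinct $\varphi^m(V)$, and let $c(y)$ be its leading coefficient in $x_1$. Then $F$ divides every $F\circ\varphi^m$. Suppose that $D$ is a component of $\{c=0\}\subset\bA^{n-1}$. We must show that $f=X^d$ and that $D$ is a coordinate hyperplane.

Extend $\ord_D$ to a valuation $v$ on an algebraic closure of $k(y)$. Since $F$ has no nonconstant factor in $k[y]$, some root $\xi$ of $F(X,y)$ has $v(\xi)<0$. Now $f^m(\xi)$ is a root of $F(X,\varphi^m(y))$, so $c(\varphi^m(y))f^m(\xi)$ is integral over $k[y]$. Hence
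$$d^m|v(\xi)|=-v(f^m(\xi))\leq\ord_D(c\circ\varphi^m)\leq r_0r_1\cdots r_{m-1}\deg c,$$
where $r_i$ is the ramification index of $\varphi$ along $\varphi^i(D)$.

The Jacobian of $\varphi$ is $\prod f'(x_j)$. Thus $r_i=1$ unless $\varphi^i(D)$ is a hyperplane $\{x_j=b\}$, in which case $r_i$ is the local degree of $f$ at $b$. In particular $r_i\leq d$, and the displayed inequality forces $r_i=d$ for all large $i$. Local degree $d$ means $f=(X-b)^d+f(b)$, and then $b=0$ by \eqref{eq:normal}. So $\varphi^i(D)=\{x_j=0\}$ for all large $i$. It follows that $f(0)=0$, that $f=X^d$, and finally that $D=\{x_j=0\}$.
\end{proof}

The rest of the section proves the next theorem, which is needed only for Theorem \ref{thm:height}. Part (a) is due to Medvedev and Scanlon \cite{MS}. Part (b) is a known consequence of Ritt's work; see \cite[Proposition 2.3]{Ng}.

\begin{theorem}\label{thm:MS}
Suppose that $f$ is disintegrated.
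\begin{itemize}
\item[(a)] Every irreducible periodic hypersurface of $(\bP^1)^n$ is given either by $x_i=\gamma$ with $\gamma$ periodic, or by $x_j=g(x_i)$ with $i\neq j$ and $g$ a nonconstant polynomial commuting with an iterate of $f$.
\item[(b)] There are only finitely many such $g$ of each degree.
\end{itemize}
\end{theorem}

We work in the field $k((1/z))$, where ``pole'' means pole at $z=\infty$. A \emph{B\"ottcher series} of a polynomial $g$ of degree $e\geq2$ is an element $\Psi_g$ with a simple pole such that $g(\Psi_g(z))=\Psi_g(z^e)$. One always exists, since the coefficients can be solved for one at a time. Having a simple pole, it is invertible under composition. By \eqref{eq:normal}, $f$ has a B\"ottcher series without constant term:
$$\Psi(z)=z+p_1z^{-1}+p_2z^{-2}+\cdots.$$
Let $\Gamma=\{\zeta\in k^*:\Psi(\zeta z)=\zeta\Psi(z)\}$. In \cite{Ng2}, algebraic relations between B\"ottcher series are studied by means of the Medvedev--Scanlon theorem. We argue in the opposite direction, starting from the following standard properties.

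\begin{lemma}\label{lem:bottcher}
\begin{itemize}
\item[(a)] Let $g$ have degree $e\geq 2$. If $u\in k((1/z))$ has a pole of order $a\geq1$ and $g(u(z))=u(z^e)$, then $u(z)=\Psi_g(\alpha z^a)$ with $\alpha^{e-1}=1$.
\item[(b)] If $f$ is disintegrated, then $\Psi\notin k[z,1/z]$ and $\Gamma$ is finite.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), write $u=\Psi_g(w)$, so that $w(z)^e=w(z^e)$. The leading term $\alpha z^a$ of $w$ has $\alpha^{e-1}=1$. If $w$ had a next nonzero term, of degree $a-s$, then $z^{ea-s}$ would occur in $w(z)^e$ but not in $w(z^e)$.

For (b), note that $\Psi\neq z$ because $f\neq X^d$. So some $p_s$ is nonzero, and $\zeta^{s+1}=1$ for all $\zeta\in\Gamma$. Suppose there is a largest such $s$. Part (a) applies to $\Psi(1/z)$ and gives $\Psi(1/z)=\Psi(\alpha z^s)$ with $\alpha^{d-1}=1$. The lowest exponents on the two sides are $-1$ and $-s^2$, so $s=1$ and $\Psi=z+\alpha/z$. Choose $\lambda$ with $\lambda^2=\alpha$. Then $\lambda^d=\pm\lambda$, and
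$$f(\lambda(z+1/z))=f(\Psi(\lambda z))=\Psi(\pm\lambda z^d)=\pm\lambda(z^d+1/z^d).$$
Thus $f$ is conjugate to $\pm C_d$, a contradiction.
\end{proof}

For the rest of this section $f$ is disintegrated. An irreducible curve in $\bA^2$ is \emph{non-vertical} if both coordinates $x,y$ are nonconstant on it. The polynomial parametrization in the next lemma is also the starting point in \cite{MS} and \cite[Section 4.3]{Pak}. It will be important to have it for other polynomials besides $f$.

\begin{lemma}\label{lem:curve}
Let $g$ be a polynomial of degree $e\geq2$ such that $g(\Psi(z))=\Psi(\delta z^e)$ for some $\delta\in k^*$, for instance $g=f$. Let $W\subset\bA^2$ be a non-vertical $(g,g)$-periodic curve.
\begin{itemize}
\item[(a)] $W$ has a birational parametrization $(A(t),B(t))$ by polynomials of coprime degrees $a,b$. It passes through $(\Psi(z^a),\Psi(\beta z^b))$ for some $\beta\in k^*$.
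\item[(b)] If $W$ passes through $(\Psi(z),\Psi(\zeta z))$, then $\zeta\in\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Replacing $g$ by an iterate, we assume that $W$ is invariant. If $\delta\lambda^{e-1}=1$, then $\Psi(\lambda z)$ is a B\"ottcher series of $g$, and we use this series when applying Lemma \ref{lem:bottcher}(a).

The map $(g,g)$ induces a self-map $\theta$ of the smooth projective model $\tilde W$, with $x\circ\theta=g\circ x$ and $y\circ\theta=g\circ y$. So $\deg\theta=e$. The nonempty finite set $\Sigma$ of points where $x$ or $y$ has a pole satisfies $\theta^{-1}(\Sigma)=\Sigma$. Hence $\theta$ permutes $\Sigma$ and is totally ramified there. Passing to a further iterate, we assume that $\theta$ fixes each point of $\Sigma$. The Riemann--Hurwitz formula gives
$$(e-1)\bigl(2-2\,\mathrm{genus}(\tilde W)\bigr)\geq(e-1)|\Sigma|,$$
so $\tilde W=\bP^1$ and $|\Sigma|\leq2$.

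If $|\Sigma|=2$, choose a coordinate $t$ such that $\Sigma=\{0,\infty\}$, $\theta(t)=t^e$, and $x$ has a pole at $\infty$. Then $x(t)\in k[t,1/t]$ and $g(x(t))=x(t^e)$. By Lemma \ref{lem:bottcher}(a), $x(t)$ has the form $\Psi(\alpha t^a)$, which contradicts Lemma \ref{lem:bottcher}(b).

So we may take $\Sigma=\{\infty\}$. Then $\theta$, $x=A(t)$ and $y=B(t)$ are polynomials. Let $\Theta$ be a B\"ottcher series of $\theta$. Lemma \ref{lem:bottcher}(a) gives
$$A(\Theta(z))=\Psi(\alpha z^a),\qquad B(\Theta(z))=\Psi(\beta z^b)$$
with $\alpha,\beta\in k^*$. Since $t\in k(A(t),B(t))$, the series $\Theta$ involves only powers of $z^{\gcd(a,b)}$. It has a simple pole, so $\gcd(a,b)=1$. Rescaling $z$ makes $\alpha=1$ and proves (a).

In (b), the given point is a generic point of $W$, so it equals $(A(\tau),B(\tau))$ with $\tau\in k((1/z))$. Both coordinates have simple poles, so $a=b=1$. Thus $\Psi(\zeta z)$ is an affine function of $\Psi(z)$, and the coefficients of $z$ and $z^0$ show that it equals $\zeta\Psi(z)$.
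\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MS}]
Define the \emph{slope} of a non-vertical curve to be $\deg y/\deg x$, the ratio of the degrees of its coordinate functions. In Lemma \ref{lem:curve}(a) it is $b/a$. Let $\Lambda$ be the set of slopes of non-vertical $\varphi$-periodic curves. If such a curve has integer slope $e$, then $a=1$. So it is the graph of a polynomial $g$ of degree $e$ with
\begin{equation}\label{eq:graph}
g(\Psi(z))=\Psi(\beta z^e).
\end{equation}
The periodicity of the graph says exactly that $g$ commutes with an iterate of $f$.

\smallskip
\textbf{Step 1:} \emph{$\Lambda$ is a subgroup of $\Q_{>0}$ containing $d$.} The graph of $f$ has slope $d$, and exchanging the coordinates inverts slopes. Given non-vertical periodic curves $W$ and $W'$, the curve
$$\{(x,y,w):(x,y)\in W,\ (y,w)\in W'\}$$
has a periodic component. All three coordinates are nonconstant on that component. Its projection to the $(x,w)$-plane is periodic, and the slope of the projection is the product of the slopes of $W$ and $W'$.

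\smallskip
\textbf{Step 2:} \emph{a prime $\ell$ that occurs in the factorization of some element of $\Lambda$ divides every integer $e>1$ in $\Lambda$.} Let $\zeta$ be a root of unity of $\ell$-power order. By Step 1, $\Lambda$ contains a reduced fraction $b/a$ with $\zeta^a=1$. We can then write $\zeta=\eta^b$ with $\eta^a=1$.

By Lemma \ref{lem:curve}(a), some $\Psi(\beta z^b)$ is algebraic over $k(\Psi(z^a))$. Substituting $\eta z$ for $z$, we see that $\Psi(\zeta\beta z^b)$ is algebraic over the same field. Therefore $\Psi(z)$ and $\Psi(\zeta z)$ are algebraically dependent. In other words, $(\Psi(z),\Psi(\zeta z))$ is a generic point of a non-vertical curve $W_\zeta$.

Suppose that $\ell\nmid e$, and take $g$ as in \eqref{eq:graph}. Choose $N\geq1$ with $\zeta^{e^N}=\zeta$. Then $(g,g)^N$ sends our generic point to $(\Psi(w),\Psi(\zeta w))$, where $w$ is a nonzero constant times $z^{e^N}$. This point again lies on $W_\zeta$. So $W_\zeta$ is $(g,g)$-periodic, and $\zeta\in\Gamma$ by Lemma \ref{lem:curve}(b). There are infinitely many such $\zeta$, which contradicts the finiteness of $\Gamma$.

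\smallskip
\textbf{Step 3:} \emph{part (a) holds for non-vertical curves in $\bA^2$.} Let $\rho\in\Lambda$. By Step 2, every prime occurring in $\rho$ divides $d$. Choose a prime $\ell\mid d$ that minimizes $\ord_\ell(\rho)/\ord_\ell(d)$, and write the minimum as $r/s$ with $s>0$. Then $\rho^sd^{-r}\in\Lambda$ is an integer prime to $\ell$, so it equals 1 by Step 2. Hence $\rho$ or $1/\rho$ is an integer, and a periodic curve of slope $\rho$ is a graph over one of the two axes.

\smallskip
\textbf{Step 4:} \emph{part (b).} Let $g_1,g_2$ have degree $e\geq1$ and commute with iterates of $f$. They satisfy \eqref{eq:graph} with constants $\beta_1,\beta_2$. The curve parametrized by $(g_1(t),g_2(t))$ is $\varphi$-periodic. It passes through $(\Psi(\beta_1z^e),\Psi(\beta_2z^e))$, hence through $(\Psi(z),\Psi(\beta_2z/\beta_1))$. So $\beta_2/\beta_1\in\Gamma$ by Lemma \ref{lem:curve}(b). Since $\beta_i$ determines $g_i$, there are at most $|\Gamma|$ such polynomials of degree $e$.

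\smallskip
\textbf{Step 5:} \emph{part (a) in general.} We slice at periodic points; compare the reduction to two variables for rational maps in \cite{Xie}. Let $V$ be an irreducible periodic hypersurface not of the form $x_i=\gamma$. We may work in $\bA^n$ and assume that $F_V$ involves $x_1$ and $x_2$. By Lemma \ref{lem:monic}, its leading coefficients in $x_1$ and in $x_2$ are constants. So for every $w\in\bA^{n-2}$, the equation $F_V(x_1,x_2,w)=0$ defines a curve whose components are non-vertical and of degree at most $\deg F_V$.

When $w$ is periodic, one of these components is periodic, and Steps 3 and 4 leave only finitely many possibilities for it. The periodic $w$ are Zariski dense, so a single graph $W$ occurs for a Zariski dense set of $w$. Then $W\times\bA^{n-2}\subset V$, and equality holds because $V$ is irreducible.
\end{proof}

\section{The Dynamical Hasse Principle}\label{sec:hasse}

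\subsection{Motivation}
In this section $f$ may be special or disintegrated. Write $P=(\alpha_1,\ldots,\alpha_n)$ and $P_m=\varphi^m(P)$. If $\varphi$ maps an affine hypersurface with reduced equation $F$ into itself, then $F\circ\varphi=FG$ for some polynomial $G$, and
$$F(P_{m+1})=F(P_m)\,G(P_m).$$
If $G(P_m)$ is a $\fp$-adic unit for all large $m$, then $|F(P_m)|_\fp$ is eventually constant, and the orbit cannot approach the hypersurface.

The strategy of \cite{Ng} is to make $\varphi$ \'etale along the orbit, which means keeping every coordinate away from the critical points modulo $\fp$. Over number fields, a recent preprint of Zhang \cite{Zh} does this for all wandering coordinates by means of the Chebotarev theorem. We will see that for our purpose it is enough to control one coordinate.

\subsection{Two Preliminary Results}
The first lemma supplies the primes. The idea of steering an orbit into a chosen cycle modulo $\fp$ is due to Silverman and Voloch \cite{SV} and is also used in \cite{Ng}. Both papers obtain the primes from \cite{IS}. We use instead the pigeonhole argument of Runge's method \cite[Section 9.6]{BG}, applied to a factorization familiar from dynamical proofs of Euclid's theorem \cite{Gr}.

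\begin{lemma}\label{lem:primes}
Let $\alpha\in K$ be wandering and let $R\in K[X]$ be nonzero. There are infinitely many primes $\fp$ such that $R(f^m(\alpha))$ is a $\fp$-adic unit for all large $m$.
\end{lemma}

\begin{proof}
Choose a periodic cycle in $\bA^1$, of length $N$ say, that contains no root of $Rf'$. We do not need \eqref{eq:normal} here, so after extending $K$ and translating we assume that the cycle contains 0. Let $S$ be a finite set of places, including the archimedean ones, outside which $\alpha$, $f$ and $R$ are integral and $R$ takes unit values on the cycle.

A prime $\fp\notin S$ has the required property if some $f^m(\alpha)$ is $0$ modulo $\fp$. It also has this property if the orbit of $\alpha$ modulo $\fp$ is infinite, since that orbit then visits each root of $R$ at most once. Suppose the lemma is false. After enlarging $S$, all the $f^m(\alpha)$ are $S$-units, and the orbit is finite modulo every $\fp\notin S$.

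Write $f^N(X)=Xu(X)$, so that $u(0)=(f^N)'(0)\neq0$. Put $b_m=f^{mN}(\alpha)$, and put $u_i=u\circ f^{iN}$ for $0\leq i\leq|S|$. Each $u_i(b_m)=b_{m+i+1}/b_{m+i}$ is an $S$-unit. The $u_i$ are nonconstant, and no two have a common root: if $u_i(x)=0$ and $j>i$, then $u_j(x)=u(0)$. Since $u_i$ is $v$-adically small only near its roots, there is $\epsilon>0$ such that, for each $v\in S$ and $x\in K$, at most one index $i$ has $|u_i(x)|_v<\epsilon$.

There are $|S|+1$ indices, so for each $m$ some $i$ satisfies $|u_i(b_m)|_v\geq\epsilon$ for all $v\in S$. The Weil height $h(u_i(b_m))=h(1/u_i(b_m))$ is then bounded independently of $m$. Hence the $b_m$ are infinitely many $S$-units of bounded height.

For a number field this contradicts Northcott's theorem. For a function field, the $b_m$ have only finitely many different divisors, so infinitely many of them are constant multiples of one another. These remain distinct modulo every $\fp\notin S$, which is again a contradiction.
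\end{proof}

The second lemma takes the place of the \'etale case of \cite{AKNTVV}.

\begin{lemma}\label{lem:unit}
Suppose that $f\in\scrO_\fp[X]$, that $P\in\scrO_\fp^n$, and that $F\circ\varphi=FG$ with $F,G\in\scrO_\fp[x_1,\ldots,x_n]$. Let $c$ be the leading coefficient of $F$ in $x_1$. If $c(P_m)$ and $f'(f^m(\alpha_1))$ are units for all large $m$, then so is $G(P_m)$.
\end{lemma}

\begin{proof}
For $H\in\scrO_\fp[x_1,\ldots,x_n]$, let $\mu_m(H)$ be the order of vanishing at $T=0$ of
$$H\bigl(P_m+(T,0,\ldots,0)\bigr)\bmod\fp.$$
Let $m$ be large. Since $c(P_m)$ is a unit, $\mu_m(F)\leq\deg F$. Moreover
$$\varphi\bigl(P_m+(T,0,\ldots,0)\bigr)=P_{m+1}+\bigl(\lambda T+O(T^2),0,\ldots,0\bigr),$$
where $\lambda=f'(f^m(\alpha_1))$ is a unit. Therefore
$$\mu_{m+1}(F)=\mu_m(F\circ\varphi)=\mu_m(F)+\mu_m(G).$$
A bounded nondecreasing sequence of integers is eventually constant. So $\mu_m(G)=0$ for all large $m$, which is the assertion.
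\end{proof}

\subsection{Proof of Theorem \ref{thm:hasse} when $V$ is a hypersurface}\label{sub:hyp}
Let $E=\{0,\infty\}$ if $f=X^d$, and $E=\{\infty\}$ otherwise. If $f=X^d$, the inversions $x_j\mapsto1/x_j$ commute with $\varphi$, and we use them to arrange that no $\alpha_j$ is $0$. After discarding finitely many primes, $f$ has coefficients in $\scrO_\fp$, and
\begin{equation}\label{eq:integral}
\text{the orbit of each $\alpha_j\neq\infty$ lies in $\scrO_\fp$, and in $\scrO_\fp^*$ if $f=X^d$.}
\end{equation}
This settles the case $V=\{x_j=\infty\}$. So we assume that $V$ is the closure of an affine hypersurface $F_V=0$.

\smallskip
\textbf{Step 1:} \emph{assume that $\alpha_j=\infty$ for some variable $x_j$ occurring in $F_V$.} The closure of the orbit lies in $\{x_j=\infty\}$. There $V$ is cut out by the multihomogenized leading coefficient of $F_V$ in $x_j$. By Lemma \ref{lem:monic}, $V\cap\{x_j=\infty\}$ is therefore a union of sets $\{x_j=\infty,\ x_i=\omega\}$ with $\omega\in E$. For each of these sets we have $\alpha_i\neq\omega$, because $P\notin V$. Either $\alpha_i$ is the fixed point $\infty$ or \eqref{eq:integral} applies, so the closure of the orbit of $\alpha_i$ does not contain $\omega$. Thus almost all primes work.

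\smallskip
\textbf{Step 2:} \emph{the remaining case.} We project away the variables that do not occur in $F_V$. Now $P\in\bA^n(K)$, possibly with $n=1$, and every variable occurs in $F_V$. A finite orbit is closed, so we may assume that $\alpha_1$ is wandering.

Choose $q$ such that $\varphi^q(V)$ is periodic. Let $W$ be the union of the hypersurfaces in its cycle, and let $F$ be the reduced equation of $W$. Write $F\circ\varphi=FG$. By Lemma \ref{lem:monic} and \eqref{eq:integral}, for almost all $\fp$ the leading coefficient of $F$ in $x_1$ is a unit at every $P_m$. Lemma \ref{lem:primes} with $R=f'$, followed by Lemma \ref{lem:unit}, gives infinitely many $\fp$ such that $G(P_m)$ is a unit for all large $m$. Fix one of them.

The irreducible polynomial $F_V$ divides
$$F\circ\varphi^q=F\cdot\prod_{i=0}^{q-1}G\circ\varphi^i,$$
so it divides one of the factors on the right, say $H$. We claim that $|H(P_m)|_\fp$ is eventually a nonzero constant. This is clear if $H=G\circ\varphi^i$. If $H=F$, then $V$ belongs to the cycle, so an orbit that avoids $V$ avoids all of $W$. Hence $|F(P_{m+1})|_\fp=|F(P_m)|_\fp\neq0$ for large $m$, as claimed.

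The polynomial $H/F_V$ is bounded on $\scrO_\fp^n$, and no $F_V(P_m)$ is zero. It follows that $\inf_m|F_V(P_m)|_\fp>0$. The closure of the orbit, which lies in $\scrO_\fp^n$, therefore avoids $V$. \qed

\subsection{Proof of Theorem \ref{thm:hasse} when $V$ is a curve}
Again we may assume that $\alpha_1$ is wandering. By Subsection \ref{sub:hyp}, we may also assume that the orbit meets every irreducible preperiodic hypersurface containing $V$. Then $x_1$ is nonconstant on $V$, since a constant value would be preperiodic and so could not lie in the orbit of $\alpha_1$.

For $2\leq j\leq n$, let $\pi_j$ be the projection to the coordinates $(x_1,x_j)$. The orbit meets the preperiodic hypersurface $\pi_j^{-1}(\pi_j(V))$. So for all large $m$, the point $\pi_j(P_m)$ lies on one of the finitely many curves $\varphi^i(\pi_j(V))$, and $x_1$ has finite fibers on each of them. It follows that the Zariski closure $Z$ of the orbit has dimension at most 1. Every component of $Z$ contains a point of the orbit, so $V$ is not a component, and $V\cap Z$ is finite.

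Choose a nonzero $R\in K[X]$ that vanishes at the finite $x_1$-coordinates of the points of $V\cap Z$. By Lemma \ref{lem:primes}, there are infinitely many $\fp$ such that $P_m$ lies, for all large $m$, in the closed set
$$\{x\in Z(K_\fp):x_1\in\scrO_\fp,\ |R(x_1)|_\fp=1\}.$$
This set avoids $V$, and so do the finitely many remaining $P_m$. \qed

\section{The Dynamical Bombieri--Masser--Zannier Height Bound}\label{sec:height}

\subsection{Motivation and Height Estimates}
On the curve $C$ the heights of any two coordinates are comparable, whereas on a periodic hypersurface of large degree one is a large multiple of the other. The proof in \cite{Ng} uses a sharp comparison with a square root error term. As in \cite{GN}, a linear inequality is enough.

Let $h$ be the Weil height on $\bP^1(\bar K)$, and let $\hat h=\lim d^{-m}\,h\circ f^m$ be the canonical height, so that $\hat h=h+O(1)$. For these and the other basic properties of heights, see \cite[Part B]{HS}. Each $x_i$ is nonconstant on $C$, so $x_i^*\scrO(1)$ is ample on $C$. Hence there is $M>0$ such that
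\begin{equation}\label{eq:compare}
\hat h(x_j)\leq M\hat h(x_i)+M\quad\text{on $C(\bar K)$, for all $i,j$.}
\end{equation}
If a nonconstant polynomial $g$ commutes with $f^N$, then
$$h(f^{mN}(g(x)))=h(g(f^{mN}(x)))=\deg(g)\,h(f^{mN}(x))+O(1).$$
Dividing by $d^{mN}$ and letting $m\to\infty$ gives
\begin{equation}\label{eq:scale}
\hat h(g(x))=\deg(g)\,\hat h(x).
\end{equation}

\subsection{Proof of Theorem \ref{thm:height}}
Let $(x_1,\ldots,x_n)\in C(\bar K)$ lie on a periodic hypersurface $V$. The components of $V$ are periodic, so we may assume that $V$ is irreducible and apply Theorem \ref{thm:MS}(a).

If $V$ is given by $x_i=\gamma$ with $\gamma$ periodic, then $\hat h(x_i)=0$. If $V$ is given by $x_j=g(x_i)$ with $\deg g\geq M+1$, then \eqref{eq:compare} and \eqref{eq:scale} give $\hat h(x_i)\leq M$. In both cases \eqref{eq:compare} bounds the canonical height of every coordinate by $M^2+M$.

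By Theorem \ref{thm:MS}(b), only finitely many hypersurfaces $V$ remain. None of them contains $C$, so together they contribute finitely many points. \qed

\end{document}
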